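\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\sinc}{sinc}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}

\title{Cyclotomic Generating Functions and\\ Euler's Sine Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
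Many combinatorial statistics are counted by quotients of products of
$q$-integers. Billey and Swanson proved that such statistics are
``generically'' asymptotically normal, using the fourth cumulant test of
Hwang--Zacharovas. We give a one-page proof of their theorem from Euler's
product for the sine and L\'evy's continuity theorem. Once Euler's product
is substituted, the whole denominator cancels, and the inequality
$1+x\le e^x$ does the rest. The same identity gives a necessary and
sufficient form of the criterion, a short proof of their theorem on
convergence of moments, and a Berry--Esseen bound with a small constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

Inversions of words, the major index of standard tableaux, and the size of
plane partitions in a box all have generating functions built by multiplying
and dividing \textbf{$q$-integers} $[a]_q\coloneqq(1-q^a)/(1-q)$. When there
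is no division, the statistic is distributed as a sum of independent uniform
random variables, and the classical central limit theorem applies. The
difficulty comes from the denominator. In this paper, we remove it by
factoring each $q$-integer into infinitely many pieces. The terminology below
is that of Billey--Swanson \cite{BS}, whose survey contains many more
examples.

\begin{definition}\label{def:cgf}
A \textbf{basic cyclotomic generating function} (\textbf{basic CGF}) is a
polynomial with nonnegative integer coefficients that has a
\textbf{rational form}
\begin{equation}\label{eq:rational}
  f(q)=\prod_{j=1}^m\frac{[a_j]_q}{[b_j]_q}
\end{equation}
with $a_j,b_j$ positive integers. The form is \textbf{reduced} if no $a_i$
equals any $b_j$. A \textbf{CGF} is a basic CGF times $\alpha q^\beta$ for
integers $\alpha\ge1$ and $\beta\ge0$. The \textbf{random variable} $\cX$ of
a CGF $f$ is defined by $\bE[q^{\cX}]=f(q)/f(1)$.
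\end{definition}

Diaconis \cite[pp.~128--129]{Diaconis} proved a central limit theorem which
covers the $q$-binomial coefficients $\binom nk_q$ with $k,n-k\to\infty$. The
main asymptotic result of \cite{BS} extends this case as follows. The
rational forms need not be reduced.

\begin{theorem}[Billey--Swanson {\cite[\S1, \S4]{BS}}]\label{thm:main}
For $N\ge1$, let $\cX_N$ be the random variable of a basic CGF
$f_N(q)=\prod_{a\in a^{(N)}}[a]_q/\prod_{b\in b^{(N)}}[b]_q$, where $a^{(N)}$
and $b^{(N)}$ are multisets of equal size and each $a\in a^{(N)}$ is at
least $2$. Suppose that
\begin{equation}\label{eq:hyp1}
  \limsup_{N\to\infty}
  \frac{\sum_{b\in b^{(N)}}(b^2-1)}{\sum_{a\in a^{(N)}}(a^2-1)}<1
\end{equation}
and
\begin{equation}\label{eq:hyp2}
  \sum_{a\in a^{(N)}}\left(\frac{a}{\max a^{(N)}}\right)^4\to\infty.
\end{equation}
Then $\cX_1,\cX_2,\ldots$ is asymptotically normal.
\end{theorem}

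\begin{remark}
The condition $a\ge2$ is the standing convention of \cite[\S4]{BS}. It is
needed, since $1+q=[2]_q[1]_q^N/[1]_q^{N+1}$ satisfies both \eqref{eq:hyp1}
and \eqref{eq:hyp2}. One may instead allow $1$'s in $a^{(N)}$ and leave them
out of the sum in \eqref{eq:hyp2}, with the same proof.
\end{remark}

There are several routes to Theorem~\ref{thm:main} in the literature.
Billey--Swanson apply the fourth cumulant test of Hwang--Zacharovas
\cite[Thm.~1.1]{HZ} to products of $q$-integers. They then pass to a
subsequence and divide out the denominator, in two cases according to its
share of the variance. It is quicker to apply the test to $f_N$ itself, but
the work then sits in the proof of the test \cite[\S2]{HZ}. That proof pairs
conjugate roots, computes cumulants in terms of them, expands the logarithm
of each quadratic factor with a remainder estimate, and handles odd degree
separately.

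Alternatively, one can quote a bound of order $\max_j a_j/\sigma$ for the
distance to the normal law, where $\sigma$ is the standard deviation.
Michelen--Sahasrabudhe \cite[Thm.~1.4]{MS} obtain such a bound from a general
theory of zero-free sectors. Heerten--Sambale--Th\"ale \cite[\S3]{HST} obtain
it when $a_j\ge b_j$ for all $j$ by estimating cumulants of every order.
Redno\ss--Th\"ale \cite{RT} give an elementary proof for all polynomials with
roots on the unit circle, by estimating higher logarithmic derivatives and
using the Stein--Tikhomirov method. For finer asymptotics of special
families, see \cite{CJZ,TT}.

The proof given here uses no cumulants, logarithms, Taylor remainders,
subsequences, or case distinctions. The following example shows the idea.

\begin{example}
The CGF $1+q^2+q^3+q^4+q^6=[5]_q[6]_q/([2]_q[3]_q)$ has mean $3$ and variance
$4$. Put $q=e^{2\pi iz}$ and expand each resulting sine by Euler's formula.
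This gives
\[
  \bE[e^{2\pi iz(\cX-3)}]
  =\prod_{k\ge1}\frac{(1-25z^2/k^2)(1-36z^2/k^2)}{(1-4z^2/k^2)(1-9z^2/k^2)}.
\]
Every factor below the line also occurs above it, for another value of $k$.
What remains is $\prod_r(1-r^2z^2)$ over
$r=6,5,\frac52,\frac53,\frac54,\frac65,\ldots$, with
$\sum_r r^2=2\pi^2\cdot 4$. Such a product is close to the Gaussian
$\exp(-z^2\sum_r r^2)$ whenever no single $r^2$ is a sizable part of the sum.
\end{example}

The cancellation takes place for every CGF, and it yields the following
estimate for the standardized variable $\cX^*=(\cX-\mu)/\sigma$.
Theorem~\ref{thm:main} follows because its hypotheses force
$M/\sigma\to0$. See Section~\ref{sub:proof} for both proofs.

\begin{theorem}\label{thm:sandwich}
Let $\cX$ be the random variable of a basic CGF \eqref{eq:rational}, with
standard deviation $\sigma>0$, and let $M=\max_j a_j$. For all real $t$ with
$|t|\le2\pi\sigma/M$,
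\begin{equation}\label{eq:sandwich}
  1-\frac{M^2t^4}{8\pi^2\sigma^2}\;\le\;e^{t^2/2}\,\bE[e^{it\cX^*}]\;\le\;1.
\end{equation}
\end{theorem}

Products over the zeros of a characteristic function are not new. Newman
\cite{Newman} derived them from Hadamard's factorization theorem for random
variables with the Lee--Yang property and deduced Gaussian upper bounds; see
also \cite{BCG,NW}. Our Lemma~\ref{lem:product} is an explicit instance of his
representation. Hwang--Zacharovas \cite[Thm.~1.2]{HZ} prove such a
representation for \emph{limit} laws and illustrate it with Euler's products.
The quotient of sines from which we start appears in \cite[\S2.3]{BS}, and
the upper bound in \eqref{eq:sandwich} for $|t|<\sqrt2$ appears in
\cite[\S5.2]{BS}. Comparing $\prod(1-x_r)$ with $\exp(-\sum x_r)$ is the
classical step in Poisson approximation. Our contribution is the observation
that, for each individual CGF, the product comes from cancellation alone and
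makes the machinery described above unnecessary.

The method also sharpens Theorem~\ref{thm:main}. For reduced forms,
\eqref{eq:hyp1} turns out to be automatic, and lowering the exponent in
\eqref{eq:hyp2} from $4$ to $2$ makes the criterion exact. The equivalence of
(i) and (ii) below is implicit in \cite[\S2]{HZ}. We have not seen (iii)
stated before.

\begin{theorem}\label{thm:iff}
Let $f_1,f_2,\ldots$ be nonconstant basic CGFs in reduced form, with numerator
multisets $a^{(N)}$, random variables $\cX_N$, and standard deviations
$\sigma_N$. The following are equivalent.
\begin{enumerate}[(i)]
  \item The sequence $\cX_1,\cX_2,\ldots$ is asymptotically normal.
  \item $\sigma_N/\max a^{(N)}\to\infty$.
  \item $\sum_{a\in a^{(N)}}(a/\max a^{(N)})^2\to\infty$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:background} fixes notation and states the two classical
results we need. Section~\ref{sec:algebraic} carries out the cancellation,
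and Section~\ref{sec:asymptotic} proves the three theorems above. The complete
proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:product} and
Section~\ref{sub:proof}. Section~\ref{sec:analytic} gives consequences for
moments and rates of convergence, including the other limit theorem stated in
\cite[\S1]{BS}.

\section{Background}\label{sec:background}

\subsection{Euler's product}

Let $\sinc x\coloneqq(\sin x)/x$, with $\sinc 0=1$. Euler's formula states
that
\begin{equation}\label{eq:euler}
  \sinc(\pi z)=\prod_{k\ge1}\left(1-\frac{z^2}{k^2}\right)
  \qquad(z\in\bC).
\end{equation}
For any multiset $R$ of positive reals with $\sum_{r\in R}r^2<\infty$, the
product $\prod_{r\in R}(1-r^2z^2)$ converges absolutely and locally
uniformly. Hence it is entire, its factors may be rearranged, its zeros are
those of its factors counted with multiplicity, and its Taylor coefficients
are found by multiplying out. In particular, \eqref{eq:euler} gives
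$\sum_k k^{-2}=\pi^2/6$. See \cite[Ch.~5, \S2]{Ahlfors}.

\subsection{Characteristic functions}

A random variable $\cX$ with mean $\mu$ and variance $\sigma^2>0$ has
\textbf{standardization} $\cX^*\coloneqq(\cX-\mu)/\sigma$. We write
$\Rightarrow$ for convergence in distribution, and call $\cX_1,\cX_2,\ldots$
\textbf{asymptotically normal} if $\cX_N^*\Rightarrow\cN(0,1)$. The
\textbf{characteristic function} of $\cX$ is
$\phi_{\cX}(t)\coloneqq\bE[e^{it\cX}]$. That of $\cN(0,1)$ is $e^{-t^2/2}$.

\begin{theorem}[L\'evy's continuity theorem
{\cite[Thm.~26.3]{Billingsley}}]\label{thm:levy}
For real random variables, $\cY_N\Rightarrow\cY$ if and only if
$\phi_{\cY_N}(t)\to\phi_{\cY}(t)$ for every real $t$.
\end{theorem}

\section{Algebraic considerations}\label{sec:algebraic}

The denominator of a rational form need not cancel one $q$-integer at a time.
It always cancels one Euler factor at a time.

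\begin{lemma}[Product form]\label{lem:product}
Let $\cX$ be the random variable of a basic CGF \eqref{eq:rational}, with mean
$\mu$ and variance $\sigma^2$. There is a submultiset $R$ of the multiset
$\{a_j/k:1\le j\le m,\ k\ge1\}$ such that
\begin{equation}\label{eq:product}
  \bE[e^{2\pi iz(\cX-\mu)}]=\prod_{r\in R}(1-r^2z^2)\qquad(z\in\bC).
\end{equation}
Moreover,
\begin{equation}\label{eq:variance}
  2\pi^2\sigma^2=\sum_{r\in R}r^2=\frac{\pi^2}{6}\sum_{j=1}^m(a_j^2-b_j^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $n=\sum_j(a_j-b_j)$. At $q=e^{2\pi iz}$ we have
$1-q^a=-2ie^{\pi iaz}\sin(\pi az)$. Since $f(1)=\prod_j a_j/b_j$, Euler's
formula gives the identity of meromorphic functions
\begin{equation}\label{eq:quotient}
  \bE[e^{2\pi iz(\cX-n/2)}]
  =\prod_{j=1}^m\frac{\sinc(\pi a_jz)}{\sinc(\pi b_jz)}
  =\frac{\prod_{j,k}\bigl(1-(a_j/k)^2z^2\bigr)}
        {\prod_{j,k}\bigl(1-(b_j/k)^2z^2\bigr)}.
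\end{equation}
If some factor $1-r^2z^2$ occurred more often in the denominator than in the
numerator, there would be a pole at $z=1/r$. The left side is a finite sum of
exponentials and has no poles. So the whole denominator cancels, leaving the
product over the multiset difference $R=\{a_j/k\}\setminus\{b_j/k\}$.
Comparing coefficients of $z$ gives $\mu=n/2$, which proves
\eqref{eq:product}. Comparing coefficients of $z^2$ and using
$\sum_k k^{-2}=\pi^2/6$ gives \eqref{eq:variance}.
\end{proof}

\section{Asymptotic considerations}\label{sec:asymptotic}

\subsection{Generic asymptotic normality}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
For $r\in R$, put $x_r=\bigl(rt/(2\pi\sigma)\bigr)^2$. Every $r$ is at most
$M$, so Lemma~\ref{lem:product} with $z=t/(2\pi\sigma)$ gives
\[
  \phi_{\cX^*}(t)=\prod_r(1-x_r),\qquad
  \sum_r x_r=\frac{t^2}{2},\qquad
  0\le x_r\le\frac{M^2t^2}{4\pi^2\sigma^2}\le1.
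\]
For $0\le x\le1$, the inequalities $1\pm x\le e^{\pm x}$ give
$1\ge(1-x)e^x\ge1-x^2\ge0$. Multiplying over $r$, and using
$\prod(1-y_r)\ge1-\sum y_r$ for $y_r\in[0,1]$, we get
\[
  1\;\ge\;e^{t^2/2}\phi_{\cX^*}(t)\;\ge\;\prod_r(1-x_r^2)
  \;\ge\;1-\sum_r x_r^2
  \;\ge\;1-\frac{M^2t^2}{4\pi^2\sigma^2}\cdot\frac{t^2}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_N=\max a^{(N)}$, and let $\sigma_N^2$ be the variance of $\cX_N$. By
\eqref{eq:variance}, $12\sigma_N^2=\sum_a(a^2-1)-\sum_b(b^2-1)$. Hence by
\eqref{eq:hyp1} there is an $\varepsilon>0$ such that, for all large $N$,
\[
  \frac{12\sigma_N^2}{M_N^2}
  \;\ge\;\varepsilon\sum_{a\in a^{(N)}}\frac{a^2-1}{M_N^2}
  \;\ge\;\frac{3\varepsilon}{4}\sum_{a\in a^{(N)}}
         \left(\frac{a}{M_N}\right)^4,
\]
where the second step uses $2\le a\le M_N$. So $\sigma_N/M_N\to\infty$ by
\eqref{eq:hyp2}. For each fixed real $t$, \eqref{eq:sandwich} now gives
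$\phi_{\cX_N^*}(t)\to e^{-t^2/2}$, and Theorem~\ref{thm:levy} finishes the
proof.
\end{proof}

\begin{example}
For $\binom nk_q=\prod_{j=1}^k[n-k+j]_q/[j]_q$ with $0<k<n$, we have $M=n$ and
$12\sigma^2=k(n-k)(n+1)$. Thus $\sigma^2/M^2\ge\min(k,n-k)/24$, and
\eqref{eq:sandwich} gives asymptotic normality whenever $k,n-k\to\infty$.
\end{example}

\subsection{A necessary and sufficient condition}

To prove Theorem~\ref{thm:iff}, we need two properties of reduced forms.

\begin{lemma}\label{lem:reduced}
Suppose \eqref{eq:rational} is a reduced form of a nonconstant basic CGF.
Then
\begin{enumerate}[(i)]
  \item $M=\max_j a_j$ belongs to $R$, and
  \item $\sum_j b_j^2\le\frac37\sum_j a_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The denominator factor in \eqref{eq:quotient} with $r=\max_j b_j$ cancels,
so $\max_j b_j\le M$. The inequality is strict since the form is reduced.
Hence the factor with $r=M$ occurs only in the numerator.

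(ii) Let $e_n=\#\{j:a_j=n\}-\#\{j:b_j=n\}$. The multiplicity in $R$ of a
positive integer $d$ is $c_d\coloneqq\sum_{k\ge1}e_{kd}$, so $c_d\ge0$.
M\"obius inversion gives $e_n=\sum_{k\ge1}\mu(k)c_{kn}$, where $\mu(k)$ is
the M\"obius function and all sums are finite. Put $A=\sum_j a_j^2$ and
$B=\sum_j b_j^2$. Since the form is reduced,
\begin{align*}
  A-B&=\sum_n e_nn^2=\sum_d c_d\,d^2\prod_{p\mid d}(1-p^{-2}),\\
  A+B&=\sum_n|e_n|n^2\le\sum_d c_d\,d^2\prod_{p\mid d}(1+p^{-2}),
\end{align*}
with $p$ running over primes. Now
$\prod_p(1+p^{-2})/(1-p^{-2})=\zeta(2)^2/\zeta(4)=5/2$. Therefore
$A+B\le\frac52(A-B)$, that is, $7B\le3A$.
\end{proof}

In particular, the ratio $(B-m)/(A-m)$ in \eqref{eq:hyp1} is at most $3/7$ for
every reduced form.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
By \eqref{eq:variance} and Lemma~\ref{lem:reduced}(ii), we have
$\frac47\sum_a a^2\le12\sigma_N^2\le\sum_a a^2$, so (ii) and (iii) are
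equivalent. Theorems~\ref{thm:sandwich} and~\ref{thm:levy} show that (ii)
implies (i).

Assume (i). The functions $\phi_{\cX_N^*}$ converge pointwise to $e^{-t^2/2}$,
and their derivatives are bounded by $\bE|\cX_N^*|\le1$. So they converge
uniformly on bounded intervals, and any given bounded interval is free of
their zeros for large $N$. By Lemma~\ref{lem:reduced}(i), $\phi_{\cX_N^*}$
vanishes at $2\pi\sigma_N/\max a^{(N)}$. This proves (ii).
\end{proof}

\begin{example}
Take $f_N(q)=[N]_q[2]_q^{N^3}$ for $N\ge2$, with every $b_j=1$. The sum in
\eqref{eq:hyp2} is $1+16/N$, so Theorem~\ref{thm:main} does not apply to this
form. The sum in Theorem~\ref{thm:iff}(iii) is $1+4N$, so the sequence is
asymptotically normal.
\end{example}

\section{Analytic considerations}\label{sec:analytic}

\subsection{Moments}

Multiplying a CGF by $\alpha q^\beta$ does not change $\cX^*$. Put
$w_r=r^2/(2\pi^2\sigma^2)$, so that $\sum_r w_r=1$. For every CGF with
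$\sigma>0$, evaluating \eqref{eq:product} on the imaginary axis gives Newman's
bound \cite{Newman},
\begin{equation}\label{eq:subgaussian}
  \bE[e^{s\cX^*}]=\prod_{r\in R}\left(1+\frac{w_rs^2}{2}\right)\le e^{s^2/2}
  \qquad(s\in\bR).
\end{equation}
Billey--Swanson prove the next theorem using Montel's theorem and an estimate
from \cite{HZ}. With \eqref{eq:subgaussian} it becomes a textbook argument.
Newman--Wu \cite{NW} use the same bound to study weak limits of Lee--Yang
variables.

\begin{theorem}[Billey--Swanson {\cite[\S1, \S5.1]{BS}}]
Let $\cX_1,\cX_2,\ldots$ be random variables of CGFs, each with positive
variance. Then $\cX_N^*$ converges in distribution exactly when
$\bE[(\cX_N^*)^d]$ has a finite limit $\mu_d$ for every $d\ge1$. The limit law
then has moments $\mu_d$, is determined by them, and has an entire moment
generating function.
\end{theorem}

\begin{proof}
Suppose $\cX_N^*\Rightarrow\cX$. By \eqref{eq:subgaussian} and Fatou's lemma,
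$\bE[e^{s\cX}]\le e^{s^2/2}$ for all real $s$, so the moment generating
function of $\cX$ is entire. A law whose moment generating function is finite
near $0$ is determined by its moments \cite[Thm.~30.1]{Billingsley}. Also by
\eqref{eq:subgaussian}, $\sup_N\bE[(\cX_N^*)^{2d}]<\infty$ for each $d$. Hence
the variables $(\cX_N^*)^d$ are uniformly integrable, and their means converge
to $\bE[\cX^d]$ \cite[Thm.~25.12]{Billingsley}.

Conversely, suppose every $\mu_d$ exists. The sequence $\cX_N^*$ is tight by
Chebyshev's inequality. By the first paragraph, each subsequential limit has
moments $\mu_d$ and is determined by them. So all subsequential limits agree,
and the sequence converges.
\end{proof}

\begin{remark}
The coefficient of $s^4$ in the equality in \eqref{eq:subgaussian} gives
$\bE[(\cX^*)^4]=3-3\sum_r w_r^2$. The sum lies between $w^2$ and $w$, where
$w=\max_r w_r$. For a reduced form, $w=M^2/(2\pi^2\sigma^2)$ by
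Lemma~\ref{lem:reduced}(i). Thus Theorem~\ref{thm:iff} recovers the
Hwang--Zacharovas test for CGFs: asymptotic normality is equivalent to
$\bE[(\cX_N^*)^4]\to3$.
\end{remark}

\subsection{Rate of convergence}

Let $\cZ$ be standard normal. Esseen's smoothing inequality
\cite[\S XVI.3, Lem.~2]{Feller} states that, for $\cY$ of mean $0$ and any
$T>0$,
\[
  \sup_{x\in\bR}|\bP(\cY\le x)-\bP(\cZ\le x)|
  \le\frac1\pi\int_{-T}^{T}\frac{|\phi_{\cY}(t)-e^{-t^2/2}|}{|t|}\,dt
     +\frac{24}{\pi\sqrt{2\pi}\,T}.
\]

\begin{corollary}\label{cor:rate}
In the setting of Theorem~\ref{thm:sandwich},
\[
  \sup_{x\in\bR}|\bP(\cX^*\le x)-\bP(\cZ\le x)|\le0.52\,\frac{M}{\sigma}.
\]
\end{corollary}

\begin{proof}
Let $\eta=M/\sigma$. We may assume $\eta\le2$, since the left side is at most
$1$. Take $T=2\pi/\eta$. By \eqref{eq:sandwich} and
$\int_{\bR}|t|^3e^{-t^2/2}\,dt=4$, the left side is at most
\[
  \frac{\eta^2}{2\pi^3}+\frac{12\,\eta}{\pi^2\sqrt{2\pi}}
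  \le(0.033+0.486)\,\eta.\qedhere
\]
\end{proof}

The order $M/\sigma$ is known from \cite{MS}, and it is attained by the
binomial distributions $(1+q)^N$. In the same normalization, the constant is
about $43$ in \cite{HST} and about $85$ in \cite{RT}, though the latter covers
all polynomials with nonnegative coefficients and roots on the unit circle.

\begin{problem}
What is the smallest constant that can replace $0.52$ in
Corollary~\ref{cor:rate}?
\end{problem}

\end{document}
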